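# Exact Capacity and High-Noise Asymptotics of Noisy Runlength Constrained Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity without feedback of the $(d,\infty)$-constrained Z-channel is found in closed form for all error probabilities up to an explicit threshold, together with an optimal input. The same is done for the $(0,k)$ constraint on the mirrored Z-channel. The threshold is sharp, and equals $1/2$ for $(1,\infty)$ and for every $(0,k)$. For $(d,\infty)$, the capacity has a phase transition of infinite order at the threshold. These results come from a criterion that applies to every hereditary finite-range constraint in any dimension. For the binary erasure channel (BEC), the binary symmetric channel (BSC) and the binary-input Gaussian channel, the capacity at low signal-to-noise ratio $s$ contains a term of order $s^{5/3}$ when $d=1$, whose constant is determined, and a term of order $s^{3/2}$ when $d\ge2$. Finally, dual bounds with Karush–Kuhn–Tucker (KKT) constraints are shown to converge to capacity on every BEC, but to stay away from it on a very noisy $(1,\infty)$-constrained BSC.

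## I. Introduction

Finding the capacity of a memoryless channel whose input obeys a runlength constraint is a long-standing problem from data storage [2]. Numerical bounds are available [3], [4], as are expansions at low noise [5]–[7]. At high noise, Pfister [8] found the leading term for the $(1,\infty)$-constrained BSC, and it equals that of the unconstrained channel. Exact formulas are known when there is feedback [9]. Without feedback, to our knowledge, no nondegenerate memoryless channel with a runlength constraint has had its capacity determined.

Thangaraj [1] obtained simple upper bounds from Markov test distributions that satisfy the KKT conditions with equality at every allowed input. They are numerically close to achievable rates, and he asked for an analytical account of the gap.

In this work, we first find a family of channels on which the gap is zero, and so obtain exact capacities. On the Z-channel, the KKT equalities are solved by a lattice gas. We show that the resulting bound is the capacity precisely when certain partition functions at a negative activity are nonnegative. For the $(d,\infty)$ constraint, this is Shearer's condition for the Lovász local lemma [13], [14]. We then determine how much capacity a runlength constraint costs on very noisy symmetric channels. On the BSC, the bounds of [1] turn out to miss almost all of this cost, whatever their memory.

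Solving the KKT equalities and inverting the channel matrix is Muroga's method [10]. It was recently used for sticky channels in [11], [12]. Inverse thinning of renewal processes is studied in [15], and our induction on partition functions is of the kind used in [13], [14]. For $d=1$, our Z-channel expression is known from [9] as the feedback capacity. In that case, what is new is that it can be attained without feedback, and exactly when.

Section II fixes notation, and Section III states the results. Section IV contains the proofs, with one computation deferred to the Appendix. Section V lists what remains open.

## II. Notation and Definitions

Logarithms are natural. We write $[a:b]=\{a,\dots,b\}$, $\bar p=1-p$ and $a_+=\max(a,0)$. A binary word $x$ is identified with the set of positions of its ones, so $|x|$ is its weight.

### A. Runlength-constrained channels

For $0\le d<k\le\infty$, let $\mathcal X^N_{d,k}$ be the set of words of length $N$ that have at least $d$ zeros between any two ones and no run of more than $k$ zeros. For a binary-input memoryless channel $W$, let $C^N_{d,k}(W)$ be the maximum of $I(X^N;Y^N)$ over distributions on $\mathcal X^N_{d,k}$. The capacity is
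$$C_{d,k}(W)=\lim_{N\to\infty}C^N_{d,k}(W)/N.$$
The unconstrained capacity is denoted $C(W)$.

### B. Hereditary constraints and the Z-channel

A *hereditary constraint* $\mathcal S$ of range $m$ on $\mathbb Z^\nu$ is given by a nonempty translation-invariant family of forbidden sets. Each has at least two elements and $\ell^\infty$-diameter at most $m$. A set is *admissible* if it contains no forbidden set. Two sites are *neighbors* if some forbidden set contains both, and $\Delta$ is the number of neighbors of a site. Examples are the $(d,\infty)$ constraint, the complemented $(0,k)$ constraint, upper limits on the weight in a sliding window, and the two-dimensional hard-square constraint.

For a finite set $A$ and an admissible $x$, define
$$\Xi_A(t\mid x)=\sum_{B\subseteq A\setminus x:\ B\cup x\text{ admissible}}t^{|B|},\qquad \Xi_A(t)=\Xi_A(t\mid\emptyset).$$
Let $V_N=[1:N]^\nu$. The *pressure* is $\mathcal P(t)=\lim_N N^{-\nu}\ln\Xi_{V_N}(t)$, for $t>0$. The capacity $C_{\mathcal S}(W)$ is the limit of $N^{-\nu}\max I(X_{V_N};Y_{V_N})$, with the maximum over admissible inputs. Both limits exist by subadditivity. Put
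$$u_{\mathcal S}=\sup\{u\ge0:\ \Xi_{V_N}(-u\mid x)\ge0\text{ for all }N\text{ and all admissible }x\subseteq V_N\}.$$

For $0<p<1$, the channel $Z_p$ turns a one into a zero with probability $p$ and never changes a zero. The mirrored channel $Z'_p$ exchanges the roles of the two symbols. Throughout,
$$z=\bar p\,p^{p/\bar p},\qquad u=p^{1/\bar p}=pz/\bar p,\qquad u_n=\frac{n^n}{(n+1)^{n+1}}.\tag{1}$$
As $p$ goes from $0$ to $1$, $u$ increases from $0$ to $1/e$ with positive derivative. The binary entropy of $p$ equals $-\bar p\ln z$.

### C. Symmetric channels

Write $\sigma_i=(-1)^{X_i}$. Every binary-input symmetric channel is equivalent to one with output $Y=(\Lambda,B)$, where $\Lambda\in[0,1]$ is independent of the input, $B\in\{\pm1\}$, and $\mathbb E[B\mid\Lambda,\sigma]=\Lambda\sigma$. The standard cases are as follows.

1. For BEC$(\epsilon)$, $\Lambda$ is Bernoulli with mean $\bar\epsilon$.
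2. For BSC$(p)$ with $p\le1/2$, $\Lambda=1-2p$.
3. For the Gaussian channel, $\Lambda=|\tanh(\mathsf{snr}+\sqrt{\mathsf{snr}}\,G)|$, with $G$ standard normal.

Let
$$\phi(t)=\tfrac12\big[(1+t)\ln(1+t)+(1-t)\ln(1-t)\big]=\sum_{n\ge1}\frac{t^{2n}}{2n(2n-1)}.$$
With $\Lambda'$ an independent copy of $\Lambda$, define
$$s=\mathbb E\Lambda^2,\qquad \Phi(a)=\mathbb E\phi(a\Lambda),\qquad \Gamma(c)=\mathbb E\phi(c\Lambda\Lambda'),$$
$$\kappa=\int_0^1\Gamma(c)\,dc=\sum_{n\ge1}\frac{(\mathbb E\Lambda^{2n})^2}{(2n-1)2n(2n+1)}.$$
Then $C(W)=\Phi(1)\le s$, $\Gamma(1)\le s^2$, and $s^2/6\le\kappa\le(\ln2-\frac12)s^2$.

### D. KKT-constrained dual bounds

Let $W$ have a finite output alphabet $\mathcal Y$. Let $\mu\ge\max(d,1)$, with $\mu\ge k$ if $k$ is finite. The state diagram of memory $\mu$ has vertex set $\mathcal X^\mu_{d,k}$. Each $x\in\mathcal X^{\mu+1}_{d,k}$ is an edge from its prefix $x^-$ to its suffix $x^+$. This graph is strongly connected. A Markov test distribution $q(y_{\mu+1}\mid y^\mu)$ gives the edge $x$ the metric
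$$T_q(x)=\mathbb E\left[\ln\frac{W(Y_{\mu+1}\mid x_{\mu+1})}{q(Y_{\mu+1}\mid Y^\mu)}\ \middle|\ X^{\mu+1}=x\right].$$
Call $q$ *KKT-constrained* if all cycles have the same finite mean metric $t(q)$. Theorem 1 of [1] states that $C_{d,k}(W)\le t(q)$ for every such $q$. Let $K_{d,k}(W)$ be the infimum of $t(q)$ over KKT-constrained distributions of all memories.

## III. Capacity Results

### A. Z-channel

**Theorem 1 (Exact capacity).** *For every hereditary constraint, $C_{\mathcal S}(Z_p)\le\mathcal P(z)$, and*
$$C_{\mathcal S}(Z_p)=\mathcal P(z)\quad\text{if and only if}\quad p^{1/(1-p)}\le u_{\mathcal S}.$$
*Moreover, $u_{\mathcal S}\ge u_\Delta$, and in dimension one $u_{\mathcal S}\ge u_m$.*

In dimension one, $\mathcal P(z)$ is the logarithm of the largest eigenvalue of a transfer matrix. Below the threshold, the noisy capacity is therefore as explicit as the noiseless one. For hard squares, $\Delta=4$, and the capacity equals the hard-square pressure for all $p\le0.1$. For runlength constraints, the threshold can be computed exactly.

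**Theorem 2.** *(1) Let $d\ge1$. Let $\lambda>1$ solve $\lambda^{d+1}=\lambda^d+z$, and let $p_d$ solve $p^{1/(1-p)}=u_d$. Then*
$$C_{d,\infty}(Z_p)=\ln\lambda\ \text{ for }p\le p_d,\qquad C_{d,\infty}(Z_p)<\ln\lambda\ \text{ for }p>p_d.$$
*For $p\le p_d$, capacity is achieved by the renewal input in which the distance between successive ones has generating function*
$$G^*(w)=\frac{(z/\bar p)(w/\lambda)^{d+1}}{1-w/\lambda+u(w/\lambda)^{d+1}}.\tag{2}$$

*(2) Let $1\le k<\infty$, and let $\lambda'>0$ solve $\sum_{j=0}^kz^j(\lambda')^{-j-1}=1$. Then $C_{0,k}(Z'_p)=\ln\lambda'$ for $p\le1/2$, and $C_{0,k}(Z'_p)<\ln\lambda'$ for $p>1/2$.*

The first thresholds are $p_1=1/2$, $p_2\approx0.230$ and $p_3\approx0.147$. In particular,
$$C_{1,\infty}(Z_p)=\ln\frac{1+\sqrt{1+4(1-p)p^{p/(1-p)}}}{2},\qquad 0<p\le\tfrac12 .$$
By [9, Corollary 3], the right side is the feedback capacity for every $p$. So feedback increases the capacity of this channel if and only if $p>1/2$.

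The next theorem describes what happens at the threshold.

**Theorem 3 (Phase transition).** *For each $d\ge1$ there are $c_1,c_2>0$ such that, for all $p>p_d$ sufficiently close to $p_d$,*
$$e^{-c_1/\sqrt{p-p_d}}\le\ln\lambda-C_{d,\infty}(Z_p)\le e^{-c_2/\sqrt{p-p_d}}.$$

Thus the capacity is not analytic at $p_d$, although it agrees there to all orders with the analytic function $\ln\lambda$.

### B. Erasure, symmetric and Gaussian channels

**Theorem 4 (High noise).** *The following hold as $s\to0$, uniformly over symmetric channels $W$ and over $k$.*

*(1) For $2\le k\le\infty$,*
$$C_{1,k}(W)=C(W)-\frac32\Big(\frac{s\kappa^2}{4}\Big)^{1/3}+O\big(s^{11/6}\ln(1/s)\big).$$

*(2) For fixed $d\ge2$ and $d<k\le\infty$,*
$$C_{d,k}(W)=C(W)-\Phi\Big(\frac{d-1}{d+1}\Big)-\Theta(s^{3/2}).$$

*(3) $C_{0,1}(W)=C_{1,\infty}(W)$, and $C_{0,k}(W)=C(W)-O(s^2)$ for $k\ge2$.*

For the channels studied in [1], Part (1) gives the following.

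| Channel | Leading term of $C(W)-C_{1,k}(W)$, in nats |
|---|---|
| BEC$(\epsilon)$ | $\frac32\big(\frac{2\ln2-1}{4}\big)^{2/3}(1-\epsilon)^{5/3}\approx0.316\,(1-\epsilon)^{5/3}$ |
| BSC$(p)$ | $\frac32\,12^{-2/3}(1-2p)^{10/3}\approx0.286\,(1-2p)^{10/3}$ |
| Gaussian | $\frac32\,12^{-2/3}\,\mathsf{snr}^{5/3}\approx0.286\,\mathsf{snr}^{5/3}$ |

The constants do not depend on $k$. They are attained by sending $\dots0101\dots$ and redrawing its phase at almost regular intervals, of length about $(s/(4\kappa))^{1/3}$.

### C. Tightness of the KKT-constrained bounds

**Theorem 5.** *(1) On BEC$(\epsilon)$, $K_{d,k}=C_{d,k}$ for all $d<k$ and all $\epsilon<1$.*

*(2) On $Z_p$, $K_{d,\infty}=\ln\lambda$ for all $d\ge1$ and all $p$. Hence $K_{d,\infty}=C_{d,\infty}$ if and only if $p\le p_d$.*

*(3) On BSC$(p)$ with $3/8\le p<1/2$, $K_{1,\infty}\ge C(W)-4(1-2p)^4$. Hence, as $p\uparrow1/2$,*
$$K_{1,\infty}-C_{1,\infty}\ge\big(\tfrac32\,12^{-2/3}-o(1)\big)(1-2p)^{10/3}.$$

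## IV. Proofs and Computations

### A. Hereditary constraints (Proof of Theorem 1)

*1) Solving the KKT equalities.* Let $V=V_N$ and $W=Z_p$. An admissible input always produces an admissible output. On admissible $y\subseteq V$, take the test distribution
$$q^*(y)=z^{|y|}/\Xi_V(z).$$
Given the input $x$, the output has entropy $-\bar p|x|\ln z$ and mean weight $\bar p|x|$. Hence $D(W(\cdot\mid x)\,\|\,q^*)=\ln\Xi_V(z)$ for every admissible $x$. For every distribution on admissible inputs, it follows that
$$I(X_V;Y_V)=\ln\Xi_V(z)-D(P_{Y_V}\,\|\,q^*).\tag{3}$$
This proves $C_{\mathcal S}(Z_p)\le\mathcal P(z)$.

Define a signed measure on admissible words by
$$P^*(x)=(z/\bar p)^{|x|}\,\Xi_V(-u\mid x)/\Xi_V(z).\tag{4}$$
Subsets of admissible sets are admissible, so its generating function is
$$\sum_xP^*(x)\prod_{i\in x}t_i=\frac1{\Xi_V(z)}\sum_{y\text{ admissible}}\ \prod_{i\in y}\Big(\frac{zt_i}{\bar p}-u\Big).$$
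The channel acts on generating functions by the substitution $t_i=p+\bar pw_i$. By (1), each factor then becomes $zw_i$. So $P^*$ has total mass one, and its image under the channel is $q^*$.

The binomial theorem gives
$$\Xi_V(-u'\mid x)=\sum_{y\supseteq x}(u-u')^{|y|-|x|}\,\Xi_V(-u\mid y),$$
where $y$ runs over admissible subsets of $V$. Nonnegativity at $u$ thus implies nonnegativity at every $u'\in[0,u]$, and the set defining $u_{\mathcal S}$ is the closed interval $[0,u_{\mathcal S}]$. For $u\le u_{\mathcal S}$, therefore, $P^*$ is a probability distribution, and (3) gives $C_{\mathcal S}(Z_p)=\mathcal P(z)$.

*2) Strict inequality above the threshold.* One negative value in (4) forces a loss proportional to the volume. The following lemma proves the "only if" part of the theorem.

**Lemma 6.** *Suppose $\Xi_{V_n}(-u\mid x)\le-\gamma<0$ for an admissible $x\subseteq V_n$, and put $v=(n+2m)^\nu$. Then*
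$$\mathcal P(z)-C_{\mathcal S}(Z_p)\ge\frac{\gamma^2}{2v}\Big(\frac{\bar pz}{2}\Big)^{2v}.$$

*Proof.* Let $U=[1-m:n+m]^\nu$ and
$$F(y)=\mathbf 1\{y\cap(U\setminus V_n)=\emptyset\}\prod_{i\in x}\frac{y_i}{\bar p}\prod_{i\in V_n\setminus x}\Big(1-\frac{y_i}{\bar p}\Big).$$
Then $|F|\le b:=\bar p^{-v}$. Given the input, the factors are independent and $\mathbb E[Y_i/\bar p\mid X]=X_i$. So $\mathbb EF(Y)\ge0$ under every input distribution.

Pack $M=\lfloor N/(n+2m)\rfloor^\nu$ disjoint translates of $U$ into $V_N$, and let $F_1,\dots,F_M$ be the corresponding translates of $F$. Under $q^*$, condition on the output outside one of these cubes. The conditional partition function $\Xi'$ of that cube is at most $2^v$, because $z\le1$. No forbidden set meets both its central subcube and its exterior. Since $z(1-1/\bar p)=-u$, the conditional mean of $F_j$ is
$$(z/\bar p)^{|x|}\,\Xi_{V_n}(-u\mid x)/\Xi'\le-a,\qquad a:=\gamma(z/2)^v.$$

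Applying Hoeffding's lemma to one cube at a time gives, for $t>0$,
$$\ln\mathbb E_{q^*}e^{t\sum_jF_j}\le M(-ta+t^2b^2/2).$$
With $t=a/b^2$, the variational inequality for relative entropy yields
$$D(P_Y\,\|\,q^*)\ge t\,\mathbb E_{P_Y}\sum_jF_j-\ln\mathbb E_{q^*}e^{t\sum_jF_j}\ge\frac{Ma^2}{2b^2}.$$
Substitute this in (3), divide by $N^\nu$, and let $N\to\infty$. ∎

*3) Lower bounds on the threshold.* Suppose $u\le u_\Delta$. Put $\rho=\Delta/(\Delta+1)$ and $Z(A\mid x)=\Xi_A(-u\mid x)$. We claim that, for admissible $x$ disjoint from $A$ and for $i\in A$,
$$0<\rho\,Z(A\setminus i\mid x)\le Z(A\mid x)\le Z(A\setminus i\mid x).\tag{5}$$
We use induction on $|A|$, for all $x$ at once, starting from $Z(\emptyset\mid x)=1$. If $x\cup i$ is not admissible, then $Z(A\mid x)=Z(A\setminus i\mid x)$. Otherwise,
$$Z(A\mid x)=Z(A\setminus i\mid x)-u\,Z(A\setminus i\mid x\cup i).$$
Let $A'$ be $A$ with $i$ and its neighbors removed. Removing the neighbors one at a time, the induction hypothesis gives
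$$0<Z(A\setminus i\mid x\cup i)\le Z(A'\mid x\cup i)=Z(A'\mid x)\le\rho^{-\Delta}Z(A\setminus i\mid x).$$
Since $1-u\rho^{-\Delta}\ge\rho$, (5) follows. Hence $u_{\mathcal S}\ge u_\Delta$.

In dimension one, we prove (5) only for $i=\max A$, with $m$ in place of $\Delta$ and $A'=\{j\in A:j<i-m\}$. The set $A'$ is obtained from $A\setminus i$ by deleting the largest element at most $m$ times. The same induction therefore applies and gives $u_{\mathcal S}\ge u_m$. ∎

### B. Runlength-constrained Z-channel (Proof of Theorem 2)

*1) The $(d,\infty)$ constraint.* Here $\Xi_{[1:n]}(t)=\Xi_{[1:n-1]}(t)+t\,\Xi_{[1:n-d-1]}(t)$, so $\mathcal P(z)=\ln\lambda$. The numbers $\xi_n=\Xi_{[1:n]}(-u)$ satisfy
$$\xi_n=1\quad(n\le0),\qquad \xi_n=\xi_{n-1}-u\,\xi_{n-d-1}\quad(n\ge1).\tag{6}$$
The following is proved in the Appendix.

**Lemma 7.** *For $u>u_d$ close to $u_d$, there is a first index $n_0$ with $\xi_{n_0}\le0$. It satisfies $n_0=\Theta((u-u_d)^{-1/2})$ and $\xi_{n_0+d}\le-(u/2)^{n_0+1}$.*

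Lemma 7 gives $u_{\mathcal S}\le u_d$, and Theorem 1 with $m=d$ gives $u_{\mathcal S}\ge u_d$. The statements about capacity now follow from Theorem 1.

Consider next a stationary renewal input whose gaps are at least $d+1$, have finite mean, and have generating function $G$. The output is a renewal process. Its gap distribution $f$ has generating function
$$F=\bar pG/(1-pG).$$
Let $m_f$ be the mean of $f$. The output has entropy rate $H(f)/m_f$, and the input has a density $1/(\bar pm_f)$ of ones. Put $f^*_n=z\lambda^{-n}$ for $n\ge d+1$, which is a probability distribution by the definition of $\lambda$. The information rate is
$$\frac{H(f)+\ln z}{m_f}=\ln\lambda-\frac{D(f\,\|\,f^*)}{m_f}.\tag{7}$$

Let $F^*$ be the generating function of $f^*$. Solving $F=F^*$ gives $G=F^*/(\bar p+pF^*)$, which is (2). By (6), its coefficients are
$$g^*_n=(z/\bar p)\,\lambda^{-n}\xi_{n-2d-1},\qquad n\ge d+1.\tag{8}$$
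For $p\le p_d$, (5) gives $0<\xi_n\le1$. So the $g_n^*$ are positive, decay exponentially, and sum to $G^*(1)=1$. By (7), this input achieves $\ln\lambda$.

*2) The $(0,k)$ constraint.* After complementing all bits, the channel is $Z_p$ and the forbidden sets are the intervals of $k+1$ sites. Splitting off the final run of ones shows that $\mathcal P(z)=\ln\lambda'$. Since $u=1/4$ at $p=1/2$, it remains to prove $u_{\mathcal S}=1/4$.

Fix an admissible $x$, and list the sites of $[1:N]\setminus x$ as $i_1<i_2<\cdots$. Put $Z_n=\Xi_{\{i_1,\dots,i_n\}}(-u\mid x)$ and $Z_0=Z_{-1}=1$. Classify a set $B$ counted in $Z_n$ by the largest $j$ such that it contains the last $j$ of these sites. The empty site $i_{n-j}$ separates the constraints on its two sides, so
$$Z_n=\sum_{j=0}^{J}(-u)^jZ_{n-j-1}$$
for some $J=J(n)\le n$. Suppose that $u\le1/4$ and that $Z_l\ge Z_{l-1}/2>0$ for $0\le l<n$. Then the terms of this alternating sum decrease in size, and
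$$Z_n\ge Z_{n-1}-uZ_{n-2}\ge Z_{n-1}/2.$$
By induction, $u_{\mathcal S}\ge1/4$.

Conversely, take $N\ge k+1$ congruent to $0$ or $1$ modulo $k+1$. Let $x$ consist of all sites except those congruent to $1$ or $2$. Every forbidden interval contains exactly two free sites, and these pairs are exactly the pairs of successive free sites. So $\Xi_{[1:N]}(-u\mid x)$ is the number $\xi_n$ for $d=1$, and every $n\ge2$ arises in this way. Lemma 7 gives $u_{\mathcal S}\le1/4$. ∎

### C. The transition (Proof of Theorem 3)

By Lemma 7, $n_0=\Theta((p-p_d)^{-1/2})$. Apply Lemma 6 with $n=n_0+d$, $x=\emptyset$ and $\gamma=(u/2)^{n_0+1}$. It shows that the gap is at least $e^{-O(n_0)}$, which is the lower bound.

For the upper bound, we truncate (8). At $u=u_d$, (5) and (6) give $0<\xi_n\le(1-u_d)^n$ for $n\ge0$. Since
$$\sum_{n\ge0}\xi_{n-d}\,w^n=\frac1{1-w+uw^{d+1}},$$
the denominator has no zero in $|w|\le1$ at $u=u_d$. It stays bounded away from zero on that disc for nearby $u$. By Cauchy's estimate, $\xi_n$ is then bounded uniformly in $n$ and $u$. Thus the signed sequence $g^*$ sums to one and decays exponentially, uniformly for $p$ near $p_d$.

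Keep the terms $g_n^*$ with $n\le n_0$, which are positive, and normalize them. Let $G$ be the resulting generating function. In the submultiplicative norm $\|\sum h_nw^n\|=\sum(1+n)|h_n|$, we have $\|G-G^*\|\le e^{-cn_0}$ for some $c>0$. Also,
$$F-F^*=(G-G^*)(\bar p+pF)(\bar p+pF^*)/\bar p.$$
The norms $\|F\|=1+G'(1)/\bar p$ and $\|F^*\|$ are bounded, so $\|F-F^*\|=O(e^{-cn_0})$.

Whenever $f_n>f_n^*$, we have
$$f_n\ln(f_n/f_n^*)\le(f_n-f_n^*)\big(1+\ln(1/f_n^*)\big).$$
The remaining terms of $D(f\,\|\,f^*)$ are nonpositive, and $\ln(1/f_n^*)=O(n)$. Hence $D(f\,\|\,f^*)=O(e^{-cn_0})$, and (7) completes the proof. ∎

### D. Reduction to pairs of outputs

We turn to symmetric channels. For every input distribution, the chain rule gives
$$NC(W)-I(X^N;Y^N)=\sum_{i=1}^N\big[\Phi(\mathbb E\sigma_i)+I(Y_i;Y^{i-1})\big].\tag{9}$$
The optimal input changes with $s$, so we need estimates that are uniform over all inputs.

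**Lemma 8.** *For every symmetric channel, every input distribution and all $i\ne j$, the following hold with absolute implied constants.*

*(a) If $A$ is finite and $i\notin A$, then $I(Y_i;Y_A)=\sum_{l\in A}I(Y_i;Y_l)+O(|A|^2s^3)$.*

*(b) $\frac12s^2\operatorname{Cov}(\sigma_i,\sigma_j)^2\le I(Y_i;Y_j)\le O(s^2)$.*

*(c) Let $c\in[0,1]$ and $0<\eta\le1/2$. If $|\mathbb E\sigma_i|$, $|\mathbb E\sigma_j|$ and $\big||\mathbb E\sigma_i\sigma_j|-c\big|$ are at most $\eta$, then*
$$I(Y_i;Y_j)=\Gamma(c)+O\big(s^2\eta\ln(1/\eta)\big).$$

*Proof.* Take $r\in\{2,3\}$ sites, labeled $1,\dots,r$, and condition on $\Lambda_l=t_l$ at each. Put
$$f_b(t)=\mathbb E\prod_{l=1}^r(1+t_lb_l\sigma_l),\qquad J(t)=2^{-r}\sum_{b\in\{\pm1\}^r}f_b(t)\ln f_b(t).$$
Let $t_E$ denote $t$ with the coordinates outside $E$ set to zero, and define
$$\tilde J(t)=\sum_{E\subseteq[1:r]}(-1)^{r-|E|}J(t_E).$$
The average of $\tilde J$ over the independent $\Lambda_l$ is $I(Y_1;Y_2)$ for $r=2$. For $r=3$, it is $I(Y_1;Y_2\mid Y_3)-I(Y_1;Y_2)$.

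Fix the coordinates with $t_l\ge1/5$, and let the others vary in the complex disc $|t_l|\le1/5$. Then $f_b=a_bg_b$. Here $a_b\in[0,8]$ is the expectation of the product of the fixed factors, and $g_b$ is a weighted average of products of the varying factors. In particular, $|g_b-1|\le(6/5)^3-1<1$. Terms with $a_b=0$ vanish identically.

So $\tilde J$ is analytic in the varying coordinates and bounded by an absolute constant. It is even in each of them, and it vanishes when any one of them is zero. The Schwarz lemma, applied to each varying coordinate, gives
$$|\tilde J(t)|\le O(1)\prod_{l=1}^r(5t_l)^2,$$
where the factors of the fixed coordinates may be included because they are at least one. Averaging gives $O(s^r)$.

The case $r=2$ is the upper bound in (b). For (a), expand $I(Y_i;Y_A)$ by the chain rule and remove the conditioning outputs one at a time. Conditioning on outputs at other sites only changes the input distribution. By the case $r=3$, each of the at most $|A|^2$ removals costs $O(s^3)$.

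For (c), compare with the pair distribution that has zero means and correlation $\pm c$, with the sign of $\mathbb E\sigma_i\sigma_j$. Its outputs have mutual information $\Gamma(c)$. The two versions of $f_b$ differ by $O(\eta)$ and lie in a bounded part of the closed right half-plane. There, $w\ln w$ has modulus of continuity $O(\eta\ln(1/\eta))$. Now apply the Schwarz lemma to the difference of the two functions $\tilde J$.

Finally, given $t_1,t_2$, we have $\operatorname{Cov}(B_1,B_2)=t_1t_2\operatorname{Cov}(\sigma_1,\sigma_2)$. Pinsker's inequality and averaging give the lower bound in (b). ∎

*1) A converse bound.* Fix $L\ge d$, and let $Q$ be the output distribution of a uniform input bit. For $i>L$, the $i$th term of (9) is at least
$$D\big(P_{Y_{[i-L:i]}}\,\|\,P_{Y_{[i-L:i-1]}}\times Q\big).$$
This is a convex continuous function of the distribution of $X_{[i-L:i]}$. For an optimal input, average these window distributions over $i$ and let $N\to\infty$ along a convergent subsequence. The limit is a shift-invariant distribution on constrained words $X_{[0:L]}$. By Lemma 8(a), it satisfies
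$$C(W)-C_{d,k}(W)\ge\Phi(\mathbb E\sigma_0)+\sum_{j=1}^LI(Y_0;Y_j)-O(L^2s^3).\tag{10}$$

*2) An achievability bound.* Call an input process $R$*-dependent* if $(X_l)_{l\le a}$ and $(X_l)_{l>a+R}$ are independent for every $a$. For such an input,
$$I(Y_i;Y^{i-1})\le\sum_{j=1}^RI(Y_i;Y_{i-j})+O(R^2s^3).\tag{11}$$
To see this, let $X'=(X_l)_{l<i-2R}$, which is independent of $Y_i$. Data processing and Lemma 8(a) give
$$I(Y_i;Y^{i-1})\le I(Y_i;Y_{[i-2R:i-1]}\mid X')=\sum_{j=1}^{2R}I(Y_i;Y_{i-j}\mid X')+O(R^2s^3).$$
For $j\le R$, the pair $(Y_i,Y_{i-j})$ is independent of $X'$. For $j>R$, $Y_i$ is independent of $(Y_{i-j},X')$, so the term is zero.

### E. High noise (Proof of Theorem 4)

*1) Converse for $d=1$.* Put
$$\Pi=\min_{\delta>0}\Big(\frac{s\delta^2}{2}+\frac{\kappa}{2\delta}\Big)=\frac32\Big(\frac{s\kappa^2}{4}\Big)^{1/3}<\frac{s^{5/3}}{2}.$$
Use (10) with $L=\lceil3s^{-1/3}\rceil$, so that its error term is $O(s^{7/3})$. Let $\delta=\Pr(X_0=X_1=0)$. Since $11$ is forbidden, $\mathbb E\sigma_0=\delta$, and $\Phi(\delta)\ge s\delta^2/2$. If $\delta>s^{1/3}$, this term alone exceeds $\Pi$.

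Suppose instead that $\delta\le s^{1/3}$. The word $X_{[0:j]}$ alternates unless it contains $00$, so $|\mathbb E\sigma_0\sigma_j|\ge1-2j\delta$. Use Lemma 8(c) with $\eta=s^{1/3}$. Since $\Gamma$ is increasing on $[0,1]$,
$$\begin{aligned}\sum_{j=1}^LI(Y_0;Y_j)&\ge\int_0^L\Gamma\big((1-2t\delta)_+\big)\,dt-O(s^2\ln(1/s))\\&\ge\kappa\min\Big(L,\frac1{2\delta}\Big)-O(s^2\ln(1/s)).\end{aligned}$$
We have both $\kappa L\ge s^{5/3}/2>\Pi$ and $s\delta^2/2+\kappa/(2\delta)\ge\Pi$. In every case, therefore,
$$C(W)-C_{1,k}(W)\ge\Pi-O(s^2\ln(1/s)).$$

*2) Achievability for $d=1$.* The converse suggests an input whose correlations have absolute value $(1-2j\delta)_+$. The bias must also be spread evenly over the sites, because its cost is quadratic. We obtain both properties from a clock with a random offset.

Set $\ell=\lceil(s/(4\kappa))^{1/3}\rceil=\Theta(s^{-1/3})$ and $M=\lceil s^{-1/6}\rceil$. Divide $\mathbb Z$ into frames $[bM\ell:(b+1)M\ell-1]$. For frame $b$, draw an independent uniform $U_b\in[0:\ell-1]$, and place *ticks* at
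$$bM\ell+U_b+a\ell,\qquad a\in[1:M-1].$$
Successive ticks are at distance at least $\ell$ and less than $3\ell$. Each site is a tick with probability at most $1/\ell$.

Each tick carries an independent fair bit. This bit selects one of the two alternating patterns for the sites strictly between that tick and the next. At a tick, send a one exactly when both adjacent symbols are zero.

This input satisfies the $(1,2)$ constraint, and hence every $(1,k)$ constraint. The symbols in a frame depend only on the random choices of that frame and the preceding one. So the input is $R$-dependent with $R=2M\ell$.

Given the tick positions, $\sigma_i$ has mean $1/2$ at a tick and mean zero elsewhere. Hence $0\le\mathbb E\sigma_i\le1/(2\ell)$, and
$$\Phi(\mathbb E\sigma_i)\le\frac{s}{8\ell^2}+O(s\ell^{-4}).$$

Let $\pi_{ij}$ be the probability that $[i-j:i]$ contains no tick. If neither endpoint is a tick, the conditional mean of $\sigma_i\sigma_{i-j}$ is $(-1)^j$ when there is no tick between them, and zero otherwise. Thus $|\mathbb E\sigma_i\sigma_{i-j}|=\pi_{ij}+O(1/\ell)$. Lemma 8(c) gives
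$$\sum_{j=1}^RI(Y_i;Y_{i-j})\le\sum_{j=1}^R\Gamma(\pi_{ij})+O(s^2M\ln\ell).$$

If $i$ is not among the first $2\ell$ sites of its frame, then $\pi_{ij}=(1-(j+1)/\ell)_+$, and the last sum is at most $\kappa\ell$. For the remaining fraction $2/M$ of the sites, it is at most $3\ell s^2$, because $\pi_{ij}=0$ for $j\ge3\ell$. Combining (9) and (11),
$$C(W)-C_{1,k}(W)\le\frac{s}{8\ell^2}+\kappa\ell+O\Big(\frac{s}{\ell^4}+\frac{s^2\ell}{M}+s^2M\ln\ell+s^3M^2\ell^2\Big).$$
The first two terms add up to $\Pi+O(s^2)$, and the error is $O(s^{11/6}\ln(1/s))$. This proves Part (1).

*3) The case $d\ge2$.* Constants here may depend on $d$. Put $a_d=(d-1)/(d+1)$ and $L=\lceil s^{-1/2}\rceil$. For the distribution in (10), let $\pi=\Pr(X_0=1)$. The probability of $d+1$ consecutive zeros at a given position is $\delta=1-(d+1)\pi$. Then $\mathbb E\sigma_0=a_d+2\delta/(d+1)$. Since $\Phi'(a)\ge sa$,
$$\Phi(\mathbb E\sigma_0)\ge\Phi(a_d)+\frac{2a_d}{d+1}\,s\delta.$$
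If $\delta L\ge1/(8(d+1))$, the last term is $\Omega(s^{3/2})$.

Otherwise, let $j\le L$ be a positive multiple of $d+1$. If $X_0=1$ and $X_{[1:j]}$ has no run of $d+1$ zeros, then $X_j=1$. Therefore
$$\operatorname{Cov}(X_0,X_j)\ge\pi(1-\pi)-j\delta\ge\frac1{8(d+1)}.$$
By Lemma 8(b), the sum in (10) is then $\Omega(Ls^2)=\Omega(s^{3/2})$. The error in (10) is $O(s^2)$, so the converse follows in both cases.

For achievability, divide $\mathbb Z$ into blocks of length $L$. In each block, choose an independent uniform residue modulo $d+1$. Put ones at the sites with that residue, omitting the first $(d+1)^2$ sites of the block. The distance from the last one of a block to the first one of the next exceeds $(d+1)^2$. It is therefore a sum of terms equal to $d+1$ or $d+2$, and we insert ones accordingly by a fixed rule.

The resulting input satisfies the $(d,d+1)$ constraint and is $O(L)$-dependent. All but $O(1)$ sites in each block have $\mathbb E\sigma_i=a_d$. By (9), (11) and Lemma 8(b),
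$$C(W)-C_{d,k}(W)\le\Phi(a_d)+O(s/L+s^2L+s^3L^2)=\Phi(a_d)+O(s^{3/2}).$$

*4) The case $d=0$.* Complementing the input exchanges $(0,1)$ and $(1,\infty)$. For $k\ge2$, send independent equiprobable blocks $01$ and $10$. This input is $1$-dependent and has $\mathbb E\sigma_i=0$. By (9), (11) and Lemma 8(b), it loses $O(s^2)$. ∎

### F. KKT-constrained bounds (Proof of Theorem 5)

*1) Erasure channel.* Fix $\mu$. Let $P$ range over the shift-invariant distributions on $\mathcal X^{\mu+1}_{d,k}$, which include the uniform distribution on the edges of any cycle. Let $q$ range over strictly positive test distributions of memory $\mu$. The function $\mathbb E_PT_q$ is continuous, linear in $P$ and convex in $q$, and $P$ ranges over a compact convex set. By the minimax theorem [16],
$$\inf_q\max_P\mathbb E_PT_q=\max_P\big[H(Y_{\mu+1}\mid Y^\mu)-H(Y_1\mid X_1)\big]\le\frac{C^{\mu+1}_{d,k}}{\mu+1}.\tag{12}$$
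The inequality holds because $H(Y_j\mid Y^{j-1})$ is nonincreasing in $j$ under a shift-invariant $P$.

Take a positive $q$ with largest cycle mean $t$. The weights $t-T_q$ have no negative cycle, so shortest-path distances give a function $h$ on the vertices such that
$$e(x):=t+h(x^-)-h(x^+)-T_q(x)\ge0.$$
For each $x\in\mathcal X^{\mu+1}_{d,k}$, viewed as an output word without erasures, multiply the corresponding entry of $q$ by $\exp(-e(x)/\bar\epsilon^{\,\mu+1})$. Call the result $\tilde q$. That output word arises only from the input $x$, and does so with probability $\bar\epsilon^{\,\mu+1}$. So $T_{\tilde q}=T_q+e$, and every cycle now has mean $t$.

As a transition matrix on $\mathcal Y^\mu$, $\tilde q$ is irreducible and substochastic. Let $\rho\le1$ be its Perron eigenvalue and $\psi$ a positive right eigenvector. Then
$$q'(y_{\mu+1}\mid y^\mu)=\tilde q(y_{\mu+1}\mid y^\mu)\,\frac{\psi(y_{[2:\mu+1]})}{\rho\,\psi(y^\mu)}$$
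is a test distribution. The terms involving $\psi$ cancel around each cycle. So $q'$ is KKT-constrained, with $t(q')=t+\ln\rho\le t$. Letting $\mu\to\infty$ in (12) gives $K_{d,k}\le C_{d,k}$. The reverse inequality is [1, Theorem 1].

*2) Signed inputs.* Let $W$ be an invertible $2\times2$ channel matrix. Suppose that $P_N$ is a signed measure on $\mathcal X^N_{d,k}$ whose image $R_N$ under the channel is a probability distribution. We claim that
$$K_{d,k}(W)\ge\limsup_{N\to\infty}\frac1N\Big[H(R_N)-\sum_xP_N(x)H(Y^N\mid X^N=x)\Big].\tag{13}$$

Let $q$ be KKT-constrained, and start it from the uniform distribution on $\mathcal Y^\mu$. All cycle means are equal and the state diagram is strongly connected, so $T_q(x)=t(q)+h(x^-)-h(x^+)$ for some $h$. Hence, on $\mathcal X^N_{d,k}$,
$$D(W(\cdot\mid x)\,\|\,q)=Nt(q)+\alpha(x_{[1:\mu]})+\alpha'(x_{[N-\mu+1:N]})$$
for fixed finite functions $\alpha$ and $\alpha'$.

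A marginal of $P_N$ on $\mu$ sites is the corresponding marginal of $R_N$ multiplied by $(W^{-1})^{\otimes\mu}$. It is therefore bounded independently of $N$. Summing the last identity against $P_N$ gives
$$Nt(q)+O(1)=\sum_yR_N(y)\ln\frac1{q(y)}-\sum_xP_N(x)H(Y^N\mid X^N=x).$$
The first sum is at least $H(R_N)$, which proves (13).

*3) Z-channel.* Take $P_N=P^*$ from (4), so that $R_N=q^*$. The bracket in (13) equals $\ln\Xi_{[1:N]}(z)$. Hence $K_{d,\infty}\ge\ln\lambda$ for every $p$.

The renewal process with gap distribution $f^*$ is Markov with memory $d$. It gives each admissible $y^N$ the probability $z^{|y|}\lambda^{-N}$, up to a factor bounded above and below. Its divergence from $W(\cdot\mid x)$ is thus $N\ln\lambda+O(1)$ for every admissible $x$. Taking $x$ periodic shows that every cycle has mean $\ln\lambda$. This proves Part (2).

*4) Binary symmetric channel.* Here $\sqrt s=1-2p\le1/4$. On $\mathcal X^N_{1,\infty}$, take
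$$P_N(x)=2^{-|x|}\,\Xi_{[1:N]}(-\tfrac12\mid x).$$
This is Shearer's measure [13], continued to density $1/2$, where it is signed. Put $\beta_i=(-1)^{y_i}\sqrt s$. Expanding as after (4), its image is $R_N(y)=2^{-N}f_N$, where
$$f_N=\sum_{A\in\mathcal X^N_{1,\infty}}\ \prod_{i\in A}(-\beta_i)\prod_{i\notin A}(1+\beta_i).$$
Thus $f_0=f_1=1$, and
$$f_n=(1+\beta_n)f_{n-1}-\beta_n(1+\beta_{n-1})f_{n-2}.$$
Equivalently, $f_n=f_{n-1}(1+\beta_nM_n)$, where
$$M_1=0,\qquad M_{n+1}=\frac{\beta_n(M_n-1)}{1+\beta_nM_n}.$$

If $|M_n|\le2\sqrt s$, then $|M_{n+1}|\le\sqrt s\cdot\frac{3/2}{7/8}\le2\sqrt s$. So this bound holds for all $n$. Also, $M_n$ depends only on $y^{n-1}$. Therefore $R_N$ is a probability distribution under which $(-1)^{Y_n}$ has conditional mean at most $2s$ in absolute value, given the past. It follows that
$$H(R_N)\ge N(\ln2-\phi(2s))\ge N(\ln2-4s^2).$$
Now (13) gives $K_{1,\infty}\ge C(W)-4s^2$, and Theorem 4(1) gives the stated gap. ∎

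## V. Concluding Remarks

Imposing the KKT conditions with equality at every allowed word can amount to admitting signed inputs. On the Z-channel, the relevant signed input is explicit, and the capacity formula holds exactly as long as that input is nonnegative. On a very noisy BSC, signed inputs remove almost the whole cost of the $(1,\infty)$ constraint. A tight Markov dual bound for that channel must therefore leave some cycles with slack.

Several problems are not settled here. We have no closed form for the BEC or the BSC at a fixed noise level, or for the Z-channel above its threshold. The constant in the $s^{3/2}$ term for $d\ge2$ is unknown. It would also be interesting to know whether the constrained BSC has a singularity like the one in Theorem 3.

## Appendix: Proof of Lemma 7

For small $\omega>0$, put
$$\rho=\frac{\sin d\omega}{\sin(d+1)\omega},\qquad u=\frac{\rho^d\sin\omega}{\sin(d+1)\omega}=u_d\Big(1+\frac{d(d+1)}2\omega^2+O(\omega^4)\Big).$$
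Every $u$ slightly above $u_d$ has this form, with $\omega=\Theta(\sqrt{u-u_d})$. Taking real and imaginary parts shows that $\zeta=\rho e^{i\omega}$ solves $\zeta^{d+1}=\zeta^d-u$. Hence $c_n=\rho^n\sin n\omega$ satisfies $c_n=c_{n-1}-uc_{n-d-1}$ for all integers $n$.

Both $r_n=\xi_n/\xi_{n-1}$ and $r'_n=c_n/c_{n-1}$ obey the recursion
$$r_n=1-\frac{u}{r_{n-1}\cdots r_{n-d}},$$
whose right side is increasing in each argument when the arguments are positive. The initial values are $r_n=1$ for $n\in[1-d:0]$. The sign of $c_{n-d-1}$ shows that $r'_n\ge1$ for $n\in[2:d+1]$, and that $0<r'_n\le1$ for $n\in[d+1:2d]$. By induction,
$$r'_{n+2d}\le r_n\qquad\text{and}\qquad r_n\le r'_{n+d+1},$$
each inequality holding as long as the earlier terms on its smaller side are positive.

The first positive index with $c_n\le0$ is $\lceil\pi/\omega\rceil$. The two inequalities therefore give
$$\pi/\omega-2d\le n_0\le\pi/\omega-d,$$
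which is the first claim.

For the second, let $S_n=\sum_{j=n-d}^n|\xi_j|$. By (6), $|\xi_{n-d-1}|\le S_n/u$ for $n\ge1$, so $S_{n-1}\le2S_n/u$. Since $S_0\ge1$, we get $S_n\ge(u/2)^n$. Finally, $\xi_{n_0}\le0$ and all earlier terms are positive, so (6) gives
$$\xi_{n_0+d}=\xi_{n_0}-u\sum_{j=n_0-d}^{n_0-1}\xi_j\le-uS_{n_0}\le-(u/2)^{n_0+1}.\qquad∎$$
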